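# Equal-area law and kurtosis overshoot of random waves in the 1-D focusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of partially coherent waves, the kurtosis passes through a maximum before it settles. Tikan [Phys. Rev. E 101, 012209 (2020)] related this overshoot numerically to the emergence of Peregrine solitons. We prove that the overshoot occurs in the semi-classical regime, with an area bounded below independently of the dispersion and of the period. It is forced by an equal-area law: the signed area between the kurtosis curve and the level 4 vanishes in the Cesàro sense. The proof rests on a pointwise bound for the accumulated momentum flux. This bound holds for every smooth periodic input and at every distance, including those beyond the gradient catastrophe. Neither independence of the humps nor a soliton gas description is assumed.

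## I. Introduction

Nonlinear random waves produce extreme events more frequently than Gaussian statistics would allow [1]. This has been measured in water tanks [2] and optical fibers [3]. The leading-order model of both systems is the 1-D focusing nonlinear Schrödinger (NLS) equation, whose random solutions are the subject of integrable turbulence [4]. The usual indicator of rogue wave activity is the kurtosis. For a partially coherent input it starts at 2, rises to a maximum and then relaxes.

The two ends of this curve have theoretical descriptions. Roberti, El, Randoux and Suret [5] derived the initial growth. Agafontsev, Randoux and Suret [6] found numerically a plateau at 4 for strongly nonlinear waves. Congy *et al.* [7] obtained this value by modelling the developed field as a bound-state soliton gas, in which the mean momentum flux vanishes. Congy and El [8] recently extended that approach to the whole intensity distribution, on the basis of a soliton gas resolution conjecture.

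The maximum is where the kurtosis signals the greatest danger, and it is less well understood. Bertola and Tovbis [10] showed that the gradient catastrophe of a hump is regularized by a Peregrine soliton. Tikan [9] applied their result to each hump of a random input. He observed that the most probable emergence distance matches the position of the kurtosis maximum. To our knowledge, even the existence of this maximum has been known only from simulations and experiments. It lies beyond the range of [5] and before that of [7,8]. The rigorous post-catastrophe asymptotics of [11] concern special analytic pulses.

In this article we establish an integral law for the entire transient and deduce the overshoot from it.

## II. Integrable turbulence in the NLS equation

We use the normalization of [9],

$$
i\epsilon\psi_\xi+\frac{\epsilon^2}{2}\psi_{\tau\tau}+|\psi|^2\psi=0,\qquad 0<\epsilon\le1. \tag{1}
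$$

Smooth periodic data give global smooth solutions. The partially coherent input of period $T$ is

$$
\psi_0(\tau)=\sum_{k\in\mathbb Z}c_kg_ke^{i\omega_k\tau},\qquad \omega_k=\frac{2\pi k}{T},\qquad c_k=\frac{A(\omega_k)}{\big(\sum_lA(\omega_l)^2\big)^{1/2}}. \tag{2}
$$

The $g_k$ are independent. They are either all uniform on the unit circle, as in [9], or all standard complex Gaussian. The amplitude spectrum $A\ge0$ is any nonzero Schwartz function with at least exponential decay, for example a Gaussian.

Brackets denote ensemble averages. The ensemble is stationary in $\tau$ and $\langle|\psi|^2\rangle=1$, so the kurtosis is $K(\xi)=\langle|\psi|^4\rangle$. Initially $K(0)=2$ for Gaussian coefficients, and $K(0)=2-\sum c_k^4=2-O(1/T)$ for random phases. Define

$$
D(\xi)=\int_0^\xi(\xi-s)\,[4-K(s)]\,ds .
$$

Then $D(\xi)/\xi$ is the Cesàro mean of the signed area between the level 4 and the kurtosis curve.

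**Theorem 1.**

(a) *Equal-area law. For every $p>2/3$ and $\xi\ge1$,*

$$
\limsup_{T\to\infty}\ \limsup_{\epsilon\to0}\ \left|\int_0^\xi\Big(1-\frac s\xi\Big)[K(s)-4]\,ds\right|\le C_p\,\xi^{\,p-1}, \tag{3}
$$

*where $C_p$ depends only on $p$ and $A$.*

(b) *Overshoot. There are positive constants $\kappa,\xi_1,T_0$, depending only on $A$, such that for $T\ge T_0$ and $\epsilon<\epsilon_0(T)$,*

$$
\int_0^{\xi_1}[K(s)-4]_+\,ds\ge\kappa,\qquad\text{and hence}\qquad \max_{[0,\xi_1]}K\ge4+\frac{\kappa}{\xi_1}.
$$

(c) *Return. For every fixed $T$,*

$$
\limsup_{\epsilon\to0}\ \sup_{\xi\ge1}\ \frac2{\xi^2}\int_0^\xi(\xi-s)K(s)\,ds\le4 .
$$

Part (c) is uniform in distance, so any stationary value reached at fixed small $\epsilon$ is at most $4+o(1)$. The maximum in (b) exceeds that value by a fixed margin.

## III. Semi-classical limit of NLS. Universal bounds on the momentum flux

This section is deterministic. With $\rho=|\psi|^2$ and $j=\epsilon\,\mathrm{Im}(\bar\psi\psi_\tau)$, Eq. (1) gives

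$$
\rho_\xi+j_\tau=0,\qquad j_\xi+\Pi_\tau=0,\qquad \Pi=\epsilon^2|\psi_\tau|^2-\frac{\rho^2}{2}-\frac{\epsilon^2}{4}\rho_{\tau\tau}. \tag{4}
$$

We study the accumulated momentum flux

$$
G(\xi,\tau)=\int_0^\xi(\xi-s)\,\Pi(s,\tau)\,ds,
$$

an analogue of the Lax–Levermore potential [12]. Throughout, $N=20$.

**Theorem 2.** *Let $\psi_0$ be smooth, periodic and independent of $\epsilon$. Fix $\tau$ and put $a=|\psi_0(\tau)|$.*

(a) *With an absolute constant $C$, we have $|G|\le C(1+\|\psi_0\|_{C^N})^4(1+\xi^2)$. Moreover,*

$$
\limsup_{\epsilon\to0}\ \sup_{\xi\ge0}\ \frac{G(\xi,\tau)}{1+\xi^2}\le0 .
$$

(b) *For every $\xi\ge0$,*

$$
\liminf_{\epsilon\to0}G(\xi,\tau)\ge-\frac4{\pi^2}\,a^4\xi^2 . \tag{5}
$$

(c) *Suppose that $a\ge1/2$, and that $\psi_0$ is holomorphic and bounded by $B_0$ in the disc of radius $\varrho$ about $\tau$. Then*

$$
\limsup_{\epsilon\to0}G(\xi,\tau)\le-c_0a^4\xi^2\qquad\text{for }0\le\xi\le\xi_0 ,
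$$

*where $c_0>0$ is absolute and $\xi_0>0$ depends only on $\varrho$ and $B_0$.*

The bound (5) involves only the initial amplitude at the same point, however large the neighboring humps are.

We shall express $G$ through Donaldson's functional [13] on the plane of the spectral parameter. Related links between tau functions, $\bar\partial$-determinants and geometric actions appear in [14]. Our use of non-analytic cutoffs is in the spirit of [15].

### A. An energy on the spectral plane

Write $\lambda=\mu+i\eta$ and $\partial=\partial/\partial\lambda$. Unmarked integrals are area integrals over $\eta>0$. Put

$$
\|g\|_*=\sup\Big\{\int gv:\ v|_{\mathbb R}=0,\ \|\nabla v\|_2\le1\Big\}.
$$

For $g\ge0$, $\|g\|_*^2$ is the energy of $g$ for the Green function $\frac1{2\pi}\log\big|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\big|$. Hardy's inequality gives $\|g\|_*\le2\|\eta g\|_2$.

Let $H(\lambda)$ be a smooth field of positive Hermitian $2\times2$ matrices with $\det H=1$ and $H=1$ on $\mathbb R$. We call it *regular* if

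$$
\nabla H\in L^2,\qquad H-1=O(|\lambda|^{-1}),\qquad \int_{|\lambda|=R}|\nabla H|\,|d\lambda|=O(1).
$$

For a family $H(\xi)$ we require these bounds locally uniformly in $\xi$, and the last two also with $\dot H=\partial_\xi H$ in place of $H-1$.

The curvature $F=\bar\partial(\partial H\,H^{-1})$ is traceless, and $FH$ is Hermitian. Its eigenvalues are therefore $\pm f$ with $f\ge0$. Writing $H=e^X$ and using the Hilbert–Schmidt norm, define

$$
\mathcal S(H)=\int_0^1(1-u)Q(u)\,du,\qquad Q(u)=\int\big|e^{uX/2}\,\partial X\,e^{-uX/2}\big|^2 .
$$

The next lemma adapts the standard convexity and variation formulas for this functional to our setting.

**Lemma 1.** *For regular fields, $0\le\mathcal S(H)\le4\|f\|_*^2$, and*

$$
\mathcal S(H(\xi))-\mathcal S(H(0))=-\lim_{R\to\infty}\int_0^\xi ds\int_{|\lambda|<R}\mathrm{tr}(\dot HH^{-1}F). \tag{6}
$$

*Proof.* Along the family $H_u=e^{uX}$, put $\alpha=\dot H_uH_u^{-1}$ and $\mathcal D=\partial-[\partial H_u\,H_u^{-1},\,\cdot\,]$. Direct differentiation gives

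$$
\partial_uF=\bar\partial\mathcal DX,\qquad \dot F=\bar\partial\mathcal D\alpha,\qquad \dot X-\partial_u\alpha=[\alpha,X],
$$

$$
\bar\partial\mathcal D-\mathcal D\bar\partial=-[F,\,\cdot\,],\qquad \mathcal DX=e^{uX}\,\partial X\,e^{-uX}.
$$

In the integrations by parts below, the boundary terms vanish on $\mathbb R$, where $X=\alpha=0$. They tend to zero on large semicircles by regularity. First we obtain

$$
-\int\mathrm{tr}\big(XF(H_u)\big)=\int_0^uQ(u')\,du'. \tag{7}
$$

Let $\pm x$, $x\ge0$, be the eigenvalues of $X$. Keeping only the diagonal entries in an eigenbasis of $X$ gives $Q(u)\ge\frac12\|\nabla x\|_2^2$. Hence

$$
\mathcal S=-\int\mathrm{tr}(XF)-\int_0^1uQ\,du\le2\|f\|_*\|\nabla x\|_2-\tfrac14\|\nabla x\|_2^2\le4\|f\|_*^2 .
$$

The differentiation formulas also give

$$
\partial_\xi\,\mathrm{tr}(XF)-\partial_u\,\mathrm{tr}(\alpha F)=\bar\partial\,\mathrm{tr}(X\mathcal D\alpha)-\partial\,\mathrm{tr}(\alpha\bar\partial X).
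$$

Integrating in $\lambda$, $u$ and $\xi$, and using (7), proves (6). ∎

### B. Weyl solutions

Equation (1) is the compatibility condition [16] of $\epsilon y_\tau=Uy$ and $\epsilon y_\xi=Vy$, where

$$
U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad
V=\begin{pmatrix}-i\lambda^2+\frac i2\rho&\lambda\psi+\frac{i\epsilon}2\psi_\tau\\-\lambda\bar\psi+\frac{i\epsilon}2\bar\psi_\tau&i\lambda^2-\frac i2\rho\end{pmatrix}.
$$

Let $(1,r)$ and $(q,1)$ be the directions of the solutions that decay as $\tau\to-\infty$ and $\tau\to+\infty$, respectively. They satisfy

$$
\epsilon r_\tau=2i\lambda r-\bar\psi-\psi r^2,\qquad \epsilon q_\tau=-2i\lambda q+\psi+\bar\psi q^2. \tag{8}
$$

Denote by $r^N,q^N$ the first $N$ terms of their formal expansions:

$$
r^N=\frac{\bar\psi}{2i\lambda}-\frac{\epsilon\bar\psi_\tau}{4\lambda^2}+\frac{i(\epsilon^2\bar\psi_{\tau\tau}+\rho\bar\psi)}{8\lambda^3}+\cdots,\qquad q^N(\lambda)=-\overline{r^N(\bar\lambda)}. \tag{9}
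$$

We need the following form of the known confinement of the semi-classical spectrum to the two axes [17].

**Lemma 2.** *In each of the following regions, $r$ and $q$ exist, are holomorphic in $\lambda$, and have moduli bounded by a constant smaller than 1.*

(i) *On a compact subset of $\{\eta>0\}\setminus i(0,\sup|\psi|]$, for small $\epsilon$,*

$$
r=\frac{\bar\psi}{i(\lambda+k)}+O(\epsilon),\qquad q=\frac{\psi}{i(\lambda+k)}+O(\epsilon),\qquad k=\sqrt{\lambda^2+\rho},\quad\mathrm{Im}\,k>0 .
$$

(ii) *For $\eta\ge c|\lambda|^{-4}$ and large $|\lambda|$, both $r-r^N$ and $q-q^N$ are $O(|\lambda|^{-N}/\eta)$.*

*The constants depend only on the region and on a bound for $\|\psi\|_{C^N}$.*

*Proof.* Suppose that $\tilde r$ solves (8) with residual $e$, and that $|\tilde r|\le1-\nu$. The linearized coefficient $P=2i\lambda-2\psi\tilde r$ satisfies

$$
\mathrm{Re}\,P\le-2\eta\,\frac{1-|\tilde r|^2}{1+|\tilde r|^2}+|e|+\epsilon\,\partial_\tau\log(1+|\tilde r|^2).
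$$

If $|e|\le\nu\eta$, the forward propagator of $\epsilon\partial_\tau-P$ is bounded by $2e^{-\nu\eta(\tau-\tau')/\epsilon}$. The inverse of this operator on bounded functions then has norm at most $2/(\nu\eta)$.

The correction $z=r-\tilde r$ obeys $(\epsilon\partial_\tau-P)z=-\psi z^2-e$. When $\|e\|_\infty/\min(\eta,1)^2$ is small, contraction gives a solution, holomorphic in $\lambda$, with $\|z\|_\infty\le4\|e\|_\infty/(\nu\eta)\le\nu/2$. The corresponding $y$ decays at $-\infty$, because

$$
\epsilon\,\partial_\tau\log|y|=\eta\,\frac{1-|r|^2}{1+|r|^2}.
$$

Constancy of the Wronskian makes this direction unique.

For (i), take the displayed leading term as $\tilde r$. Then $e=O(\epsilon)$ and $|\tilde r|^2=|k-\lambda|/|k+\lambda|<1$. For (ii), take $\tilde r=r^N$, for which $e=O(|\lambda|^{-N})$. Reversing $\tau$ treats $q$. ∎

### C. An identity for the flux

We now work at $\tau=0$. Given two distinct lines with orthogonal projectors $P_1,P_2$, and a real function $\varphi(\lambda)$, set

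$$
H[P_1,P_2;\varphi]=\frac{e^{-2\xi\varphi/\epsilon}P_1+e^{2\xi\varphi/\epsilon}P_2}{\sqrt{\det(P_1+P_2)}}. \tag{10}
$$

For the lines $(1,r)$ and $(q,1)$, this equals $\Phi\,e^{(h-2\xi\varphi/\epsilon)\sigma_3}\Phi^*$, where

$$
\Phi=\frac1{\sqrt{1-rq}}\begin{pmatrix}1&q\\r&1\end{pmatrix},\qquad h=\frac12\log\frac{1+|q|^2}{1+|r|^2}.
$$

**The weight.** We take for $\varphi$ a version of $\mathrm{Im}\,\lambda^2$ that is cut off near the spectrum. Fix $0<b'<b$ and $0<d\le1/4$, and choose smooth functions as follows:

- $\chi$ increases from 0 on $[0,1]$ to 1 on $[2,\infty)$.
- $\zeta$ decreases from 1 on $[0,b']$ to 0 on $[b,\infty)$.
- $m$ is odd, equals its argument on $[0,1]$, is concave on $[0,\infty)$, and is constant on $[2,\infty)$.

With $\delta(\mu)=d(1+\mu^2)^{-2}$, define

$$
\varphi=2\eta\,\chi(\eta/\delta)\Big[\mu-d\,m(\mu/d)\,\zeta(\eta)\big(1-\chi(|\mu|)\big)\Big].
$$

Then $|\varphi|\le2\eta|\mu|$, and $\varphi$ vanishes on

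$$
Z=\{\eta\le\delta\}\cup\{|\mu|\le d,\ \eta\le b'\}.
$$

In the layer $\eta\le2\delta$ we have $|\varphi|\le C(1+|\mu|)\delta$ and $|\Delta\varphi|\le C(1+|\mu|)/\delta$. By Hardy's inequality, the layer contributes $O(\sqrt d)$ to $\||\Delta\varphi|\|_*$.

Outside the layer, $\Delta\varphi=-2\eta\zeta\,m''(\mu/d)/d$, up to an $O(d)$ term of bounded support. Since $\int|m''|=2$, the modulus of the main term is an average of horizontal translates of the measure $4\eta\zeta\,d\eta$ on the imaginary axis. The Green energy of this measure is at most

$$
\frac{16}{2\pi}\int_0^b\!\!\int_0^b\eta\eta'\log\left|\frac{\eta+\eta'}{\eta-\eta'}\right|d\eta\,d\eta'=\frac{4b^4}{\pi},
$$

where we used $\int_0^1u\log\frac{1+u}{1-u}\,du=1$. Also $\varphi=O(d)$ on the support of the main term. Therefore

$$
\int|\varphi\Delta\varphi|=O(d),\qquad \limsup_{d\to0}\big\||\Delta\varphi|\big\|_*^2\le\frac{4b^4}\pi. \tag{11}
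$$

**The test field.** Let $B\ge1+\sup|\psi_0|$, and first take $b'=2B$, $b=3B$. We build a field $\tilde H$ from the initial data, using a smooth partition of unity independent of $\epsilon$ and $\xi$. The field (10) formed with the exact Weyl lines receives the weight

$$
\chi(2\eta/\delta)\Big[1-\big(1-\chi(2|\mu|/d)\big)\big(1-\chi(\eta/B)\big)\Big]. \tag{12}
$$

This equals 1 outside $Z$, and Lemma 2 applies on its support. The remaining weight goes to the field formed with $r^N,q^N$ for large $|\mu|$, and to the identity matrix elsewhere. We normalize the sum to determinant 1. By (9), $\tilde H=1$ on $\mathbb R$.

Wherever $\tilde H$ is given by a single holomorphic pair of lines,

$$
\tilde F=\tfrac14\Delta(h-2\xi\varphi/\epsilon)\,\Phi\sigma_3\Phi^{-1},\qquad \dot{\tilde H}\tilde H^{-1}=-\frac{2\varphi}\epsilon\,\Phi\sigma_3\Phi^{-1}.
$$

On $Z$, the field is independent of $\xi$ and bounded in $C^2$ uniformly in $\epsilon$. At infinity, each $\lambda$-derivative of a cutoff costs at most a factor $|\lambda|^4$. By Cauchy's estimate, so does each derivative of an error in Lemma 2(ii). These errors are thus $O(|\lambda|^{12-N})$ in $C^2$. Finally, the function $h^N$ formed with $r^N,q^N$ is a series in $1/\lambda$ and $1/\bar\lambda$ starting at degree three. Hence, everywhere,

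$$
\begin{aligned}
\tilde f&\le\frac{\xi|\Delta\varphi|}{2\epsilon}+\frac{C}{(1+|\lambda|)^5},\\
\mathrm{tr}\big(\dot{\tilde H}\tilde H^{-1}\tilde F\big)&=\frac{2\xi\,\varphi\Delta\varphi}{\epsilon^2}+O\Big(\frac1{\epsilon(1+|\lambda|)^3}\Big).
\end{aligned} \tag{13}
$$

The constants depend only on $d$, $B$ and a bound for $\|\psi_0\|_{C^N}$.

**Gluing rule.** Later we modify $\tilde H$ on bounded sets by mixing two fields (10) with the same $\varphi$. Suppose that both pairs of lines are holomorphic and uniformly transversal, and that they differ in $C^2$ by

$$
O\big(e^{-(L\xi|\varphi|+c)/\epsilon}\big),\qquad c>0, \tag{14}
$$

where $L$ is a sufficiently large absolute constant. Then (13) remains true on bounded intervals of $\xi$. Indeed, $\tilde f^2$ and the trace in (13) are polynomials in the entries of $\tilde H$ and their derivatives, and the normalizing determinant is at least 1. The mismatch is therefore multiplied by at most a fixed power of $\epsilon^{-1}e^{\xi|\varphi|/\epsilon}$.

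**Lemma 3.** *Let $\epsilon S_\xi=VS$ at $\tau=0$, with $S(0)=1$, and put $H=S\tilde HS^*$. For the field $\tilde H$ above, or any modification on a compact subset of $\eta>0$ that satisfies (13),*

$$
\pi G(\xi,0)=-\epsilon^2\mathcal S(H)-\xi^2\int\varphi\Delta\varphi+O(\epsilon\xi+\epsilon^2), \tag{15}
$$

$$
0\le\epsilon^2\mathcal S(H)\le\Big(\xi\,\big\||\Delta\varphi|\big\|_*+C\epsilon\Big)^2. \tag{16}
$$

*The constants are controlled by those in (13).*

*Proof.* The matrix $S$ is entire in $\lambda$, has determinant 1, and is unitary on $\mathbb R$. Hence $H=1$ on $\mathbb R$, $F=S\tilde FS^{-1}$, and $f=\tilde f$.

*Step 1: behavior at infinity.* In this step $\epsilon$ is fixed, and no uniformity in $\epsilon$ is needed. Since $V$ is bounded in $\tau$, $S$ carries the initial Weyl lines to the Weyl lines at distance $\xi$. Thus

$$
\epsilon r_\xi=V_{21}-2V_{11}r-V_{12}r^2,
$$

and similarly for $q$. Insert Lemma 2(ii) into the integrated equations along the imaginary axis and compare coefficients. This shows that $r^N,q^N$ satisfy the same equations up to $O(\lambda^{2-N})$.

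Let $\Phi^N(\xi)$ be formed with $r^N,q^N$ at distance $\xi$. Put $\Psi=\Phi^Ne^{\vartheta\sigma_3}$, where $\vartheta(0)=0$ and

$$
\epsilon\dot\vartheta=i\lambda^2+V_{11}+\tfrac12(V_{12}r^N-V_{21}q^N)=\frac{ij}{2\lambda}-\frac{i\Pi}{4\lambda^2}+O(\lambda^{-3}). \tag{17}
$$

The last equality follows from (9). Near infinity, $\Psi=1+O(1/\lambda)$ is holomorphic, is unitary on $\mathbb R$, and satisfies

$$
\epsilon\dot\Psi=V\Psi+i\lambda^2\Psi\sigma_3+O(\lambda^{2-N}). \tag{18}
$$

On the support of (12), Lemma 2(ii) gives

$$
S\,\Phi|_{\xi=0}\,e^{i\lambda^2\xi\sigma_3/\epsilon}=\Psi+O(|\lambda|^{5-N}).
$$

In the strip $|\eta|\le3\delta$, the matrices $S^{\pm1}$ are bounded, because $V+V^*=O(|\eta\lambda|)$. There the same relation holds for $\Phi^N|_{\xi=0}$, by (18) and Duhamel's formula. Consequently

$$
H=\Psi e^{w\sigma_3}\Psi^*+O(|\lambda|^{5-N}),\qquad w=h^N+\frac{2\xi}{\epsilon}(\mathrm{Im}\,\lambda^2-\varphi).
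$$

In the remainder, a $\lambda$-derivative costs at most $|\lambda|^4$ and a $\xi$-derivative at most $|\lambda|^2$.

We have $w,\dot w=O(|\lambda|^{-3})$. Their gradients are $O(|\lambda|^{-4})$ outside the layer $\eta\le2\delta$ and $O(|\lambda|)$ inside it. The layer has thickness $O(|\lambda|^{-4})$. Hence $H$ is a regular family, and on large semicircles

$$
\int_{|\lambda|=R}\mathrm{tr}\big(V\,\partial H\,H^{-1}\big)\,d\lambda=\int_{|\lambda|=R}\mathrm{tr}\big(V\Psi'\Psi^{-1}\big)\,d\lambda+O(1/R).
$$

*Step 2: the residue.* By (9),

$$
\mathrm{tr}\big(\sigma_3(\Phi^N)^{-1}(\Phi^N)'\big)=\frac{r^N(q^N)'-q^N(r^N)'}{1-r^Nq^N}=O(\lambda^{-4}).
$$

Equations (17) and (18) then give

$$
\mathrm{tr}(V\Psi'\Psi^{-1})=-2i\lambda^2\vartheta'+O(\lambda^{-2})=\frac1\epsilon\int_0^\xi\Big(-j+\frac\Pi\lambda\Big)ds+O(\lambda^{-2}).
$$

Since $V$ is holomorphic, $\mathrm{tr}(VF)=\bar\partial\,\mathrm{tr}(V\partial H\,H^{-1})$. We apply Stokes' formula $\int\bar\partial g=\frac1{2i}\oint g\,d\lambda$. On $\mathbb R$, both $V$ and $\partial H$ are anti-Hermitian, so the real axis contributes a purely imaginary number. The semicircle gives

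$$
\lim_{R\to\infty}\mathrm{Re}\int_{|\lambda|<R}\mathrm{tr}(VF)=\frac\pi{2\epsilon}\int_0^\xi\Pi\,ds. \tag{19}
$$

*Step 3: conclusion.* Because $FH$ is Hermitian,

$$
\mathrm{tr}(\dot HH^{-1}F)=\frac2\epsilon\,\mathrm{Re}\,\mathrm{tr}(VF)+\mathrm{tr}\big(\dot{\tilde H}\tilde H^{-1}\tilde F\big).
$$

Lemma 1 and (13) give (16), and also $\mathcal S(H(0))=O(1)$. Substituting (19) and (13) into (6) gives (15). ∎

### D. Proof of Theorem 2

**Part (a).** Equations (11), (15) and (16) give

$$
\pi G\le Cd\,\xi^2+C_d(\epsilon\xi+\epsilon^2)\qquad\text{for all }\xi\ge0 ,
$$

with $C$ independent of $d$. Letting $\epsilon\to0$ and then $d\to0$ proves the second assertion.

With $d=1/4$ and $B=2$, the same equations give $|G|\le C(\xi^2+\epsilon^2)$ whenever $\|\psi_0\|_{C^N}\le1$ and $\epsilon\le\epsilon_*$. Both constants are absolute. For general data put $\Lambda=\max(\|\psi_0\|_{C^N},1/\epsilon_*)$. The function $\psi(\xi/\Lambda,\tau)/\Lambda$ solves (1) with parameter $\epsilon/\Lambda$. Scaling back gives $|G|\le C(\Lambda^4\xi^2+\epsilon^2)$.

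**Part (b).** The idea is that eigenvalues above $ia$ influence the point $\tau=0$ only through tunnelling, so $\varphi$ need not be cut off near them.

Choose $a<b_0<b_1<b'<b<2B$, and $\ell>0$ such that $|\psi_0|\le b_0$ on $[-\ell,\ell]$. For $\eta\ge b_1$, solve (8) with $r^{\rm loc}(-\ell)=0$ and $q^{\rm loc}(\ell)=0$. The inequality

$$
\epsilon\,\partial_\tau|r|\le-2\eta|r|+b_0(1+|r|^2)
$$

and its reflected version show that $|r^{\rm loc}|,|q^{\rm loc}|\le b_0/b_1$. These functions are therefore holomorphic across the imaginary axis.

Where the exact $r$ of Lemma 2 exists, $r-r^{\rm loc}$ solves a homogeneous linear equation with coefficient $2i\lambda-\psi_0(r+r^{\rm loc})$. Its real part is at most $-2(b_1-b_0)$. Thus, at $\tau=0$,

$$
|r-r^{\rm loc}|+|q-q^{\rm loc}|\le2e^{-2(b_1-b_0)\ell/\epsilon}.
$$

Cauchy's estimate gives the same exponential rate for derivatives.

Define $\varphi$ with the new $b',b$, and keep the weight (12). On $Y=\{|\mu|\le d,\ b'\le\eta\le2B\}$, give the remaining weight to the field formed with $r^{\rm loc},q^{\rm loc}$. Switch from this field to the identity within $b_1<\eta<b'$, where $\varphi=0$ for $|\mu|\le d$.

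On $Y$ we have $|\varphi|\le4Bd$. For any fixed $\xi$, condition (14) therefore holds once $d$ is small, and Lemma 3 applies. Let $\epsilon\to0$, then $d\to0$, and use (11):

$$
\pi\liminf_{\epsilon\to0}G\ge-\frac{4b^4}{\pi}\,\xi^2 .
$$

Letting $b\downarrow a$ proves (5).

**Part (c).** Here we continue the Weyl lines across a piece of the imaginary axis below $ia$. The constants $c$ and $\ell$ in this part depend only on $\varrho$ and $B_0$.

Let $\Omega=\{|\lambda-ia/2|<a/4\}$ and $\psi_0^\sharp(\tau)=\overline{\psi_0(\bar\tau)}$. For $\lambda\in\Omega$ and complex $|\tau|\le3\ell$, with $\ell$ small, the principal root $k=(\lambda^2+\psi_0\psi_0^\sharp)^{1/2}$ is holomorphic and bounded away from zero. For small $z$, the quadratic equation

$$
2i\lambda R-\psi_0^\sharp-\psi_0R^2=z
$$

has two separated holomorphic roots $\mathcal R_\pm(z)$, with $\mathcal R_\pm(0)=\psi_0^\sharp/[i(\lambda\pm k)]$.

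We use the standard exponential truncation argument [18]. Iterate $R\mapsto\mathcal R_\pm(\epsilon R_\tau)$, starting from $\mathcal R_\pm(0)$ on $|\tau|\le2\ell$. The first correction is $O(\epsilon)$. By Cauchy's estimate, shrinking the radius by a suitable multiple of $\epsilon$ at each step halves each successive correction. After a number of steps proportional to $1/\epsilon$, we obtain functions $R_\pm=\mathcal R_\pm(0)+O(\epsilon)$ on $|\tau|\le\ell$. They are holomorphic in $\lambda\in\Omega$ and solve the first equation in (8) with residual $O(e^{-c/\epsilon})$.

For $\mu\ge d/2$, Lemma 2(i) shows that $r-R_+$ and $1/q-R_-$ are $O(\epsilon)$ on $[-\ell,\ell]$. Up to the residuals, they solve linear equations with coefficients $2ik+O(\epsilon)$ and $-2ik+O(\epsilon)$. Moreover $\mathrm{Im}\,k=\mu\eta/\mathrm{Re}\,k\ge c\mu$. Integrating forward from $-\ell$ and backward from $\ell$, respectively, gives

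$$
|r-R_+|+|1/q-R_-|=O(e^{-c|\mu|/\epsilon})\qquad\text{at }\tau=0. \tag{20}
$$

For $\mu\le-d/2$ the same holds with $R_+$ and $R_-$ exchanged. The prefactor may depend on $d$ and on the whole of $\psi_0$, but the exponent does not. Cauchy's estimate extends (20) to two derivatives on smaller discs, for $|\mu|\ge d$.

Choose a smooth $v_1\ge0$, supported in $|\lambda-i/2|<1/8$, such that

$$
J=8\int_0^\infty\eta\,v_1(i\eta)\,d\eta-\|\nabla v_1\|_2^2>0 .
$$

A small multiple of a bump centered at $i/2$ will do. Put $v(\lambda)=a^2v_1(\lambda/a)$.

Start from the test field of Sec. III C, with $b'=2B$. On $|\lambda-ia/2|\le a/8$, replace it by the field (10) formed with the lines $(1,R_+)$, $(1,R_-)$ and the smooth weight $\mathrm{sgn}(\mu)\varphi+v$. Interpolate between the old and new fields in the annulus $a/8<|\lambda-ia/2|<a/6$, where $v=0$.

Formula (10) is unchanged when the two lines are exchanged and the sign of $\varphi$ is reversed. The two fields therefore match on both sides of the axis, up to the error (20). In the annulus, $\varphi=0$ for $|\mu|\le d$, and $|\varphi|\le2B_0|\mu|$ elsewhere. Thus (14) holds for $\xi\le\xi_0=c/(4LB_0)$, a threshold independent of $d$.

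The estimates (13) and Lemma 3 now apply with the modified weight. The integral in (15) becomes

$$
\int\varphi\Delta\varphi+2\int\mathrm{sgn}(\mu)\,\varphi\,\Delta v-\|\nabla v\|_2^2 .
$$

As $d\to0$, $\mathrm{sgn}(\mu)\varphi$ tends to $2\eta|\mu|$ uniformly on the support of $v$. The Laplacian of this limit is the measure $4\eta\,d\eta$ on the imaginary axis. The expression above therefore tends to $a^4J$. Since $\mathcal S\ge0$, part (c) follows with $c_0=J/\pi$. ∎

## IV. Role of deep troughs in the dynamics of partially coherent waves

We return to the ensemble (2). Stationarity and conservation of the energy $\epsilon^2\langle|\psi_\tau|^2\rangle-K$ give

$$
2\langle\Pi\rangle=K(\xi)-2K(0)+2\epsilon^2\langle|\psi_0'|^2\rangle .
$$

This is the relation that underlies kurtosis doubling in [7]. Integrating twice,

$$
D(\xi)=-2\langle G(\xi,0)\rangle+\xi^2\big[2-K(0)+\epsilon^2\langle|\psi_0'|^2\rangle\big]. \tag{21}
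$$

At fixed $T$, all moments of $\|\psi_0\|_{C^N}$ are finite. The first bound of Theorem 2(a) therefore justifies the uses of Fatou's lemma and dominated convergence below.

By (5), $G$ stays small wherever the input has a deep trough. We first show that such troughs are frequent. Put

$$
M_T(R)=\Big\langle\min_{0\le\tau\le R}|\psi_0(\tau)|^4\Big\rangle .
$$

**Lemma 4.** *For every $\gamma\in(0,1)$ and $R\ge1$,*

$$
\limsup_{T\to\infty}M_T(R)\le C_\gamma R^{-4+\gamma}.
$$

*Proof.* As $T\to\infty$, the input converges in law in $C[0,R]$ to the stationary circular Gaussian process $g$ with spectral density proportional to $A^2$. Finite-dimensional convergence is Lindeberg's theorem, and tightness follows from the uniform mean-square $H^1$ bound. Since $\langle|\psi_0(0)|^6\rangle\le6$, we get $M_T(R)\to\langle\min_{[0,R]}|g|^4\rangle$.

We claim that

$$
\mathbb P\Big(\min_{[0,1]}|g|\le y\Big)\ge cy,\qquad 0<y\le1. \tag{22}
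$$

Choose $\tau_0\in(0,1]$ so that the covariance $\mathcal C$ does not vanish on $[0,\tau_0]$. On this interval,

$$
g(\tau)=\mathcal C(\tau)\,[g(0)-\Gamma(\tau)],
$$

where the continuous curve $\Gamma$ is independent of $g(0)$ and starts at 0. Since $|\mathcal C(\tau_0)|<1$, there is a constant $c_1>0$ such that, with positive probability, $|\Gamma(\tau_0)|\ge c_1$ and $\sup|\Gamma|\le1/c_1$. The $y$-neighborhood of such a curve has area at least $2c_1y$, and the density of $g(0)$ is bounded below on it. As $|\mathcal C|\le1$, this proves (22).

Next write $g$ as the convolution of a Schwartz kernel with complex white noise. It suffices to consider large $R$. Put $l=R^{\gamma/4}$ and take $n_0\asymp R/l$ intervals $I_n=[nl,nl+1]$ in $[0,R]$. Define $g^{(n)}$ by keeping only the noise within distance $l/2$ of $nl$. The variables $X_n=\min_{I_n}|g^{(n)}|$ are independent and have bounded fourth moments.

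Rapid decay of the kernel and Sobolev's inequality give

$$
\Big\langle\sup_{I_n}|g-g^{(n)}|^4\Big\rangle\le C_\gamma R^{-10}.
$$

By (22) and Markov's inequality, $\mathbb P(X_n\le2y)\ge cy/2$ for $1/R\le y\le1$. In this range, $\mathbb P(\min_nX_n>2y)\le e^{-cn_0y/2}$. The event $\min_nX_n>2$ contributes at most $\langle X_1^4\rangle e^{-c(n_0-1)/2}$ to the fourth moment. Hence $\langle\min_nX_n^4\rangle\le Cn_0^{-4}$. Restoring the truncation errors adds $O(R^{-9})$. ∎

**Proof of Theorem 1(c).** By (21) and $K(0)\le2$,

$$
\frac2{\xi^2}\int_0^\xi(\xi-s)K(s)\,ds=4-\frac{2D(\xi)}{\xi^2}\le4+\frac{4\langle G(\xi,0)\rangle}{\xi^2}.
$$

Theorem 2(a) and dominated convergence give $\langle\sup_{\xi\ge1}G_+/\xi^2\rangle\to0$. This proves (c). The same argument shows that $\liminf_{\epsilon\to0}D(\xi)\ge0$ for every $\xi$.

**Proof of Theorem 1(a).** We transfer the bound at a trough to the point $\tau=0$, using only positivity of the intensity. The conservation laws (4) give

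$$
G_{\tau\tau}=\rho(\xi,\tau)-|\psi_0|^2+\xi\,j_\tau(0,\tau)\ge-|\psi_0|^2-O(\epsilon).
$$

Let $y$ minimize $|\psi_0|$ on $[0,R]$. Integrating against the tent function on $[0,2y]$, and then enlarging the tent, yields

$$
G(\xi,0)\ge2G(\xi,y)-G(\xi,2y)-\int_0^{2R}\min(\tau,2R-\tau)\,|\psi_0|^2\,d\tau-O(\epsilon).
$$

Apply Theorem 2(b) at $y$ and Theorem 2(a) at $2y$, and average. The last integral has mean $R^2$. By (21),

$$
\limsup_{\epsilon\to0}D(\xi)\le\frac{16}{\pi^2}\,\xi^2M_T(R)+2R^2+[2-K(0)]\,\xi^2. \tag{23}
$$

This explicit bound holds for every period. Let $T\to\infty$, take $R=\xi^{1/3}$, and use Lemma 4. The right side becomes $O(\xi^{2/3+\gamma/3})$. Together with the lower bound on $D$, this proves (3).

**Proof of Theorem 1(b).** We first show that the early deficit of area is bounded below uniformly in $T$. The Paley–Zygmund inequality gives

$$
\mathbb P\big(|\psi_0(0)|\ge1/2\big)\ge9/32 .
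$$

Since $A$ decays exponentially, $\langle|\psi_0(\tau)|^2\rangle$ is bounded in some complex disc $|\tau|\le2\varrho$, uniformly for large $T$. By the mean value inequality and Markov's inequality, there is a $B_0$ such that

$$
\mathbb P\Big(\sup_{|\tau|\le\varrho}|\psi_0|>B_0\Big)\le1/32 .
$$

The hypotheses of Theorem 2(c) thus hold with probability at least $1/4$, with constants depending only on $A$. On the complementary event we use Theorem 2(a). Equation (21) then gives

$$
\liminf_{\epsilon\to0}\frac{D(\xi_0)}{\xi_0}\ge\frac{c_0\xi_0}{32}=:4\kappa .
$$

Take $p=3/4$ in part (a), and choose $\xi_1>\max(1,\xi_0)$ with $C_{3/4}\,\xi_1^{-1/4}\le\kappa$. For large $T$ and then small $\epsilon$, we have $D(\xi_0)/\xi_0\ge3\kappa$ and $D(\xi_1)/\xi_1\le2\kappa$. Subtracting,

$$
\kappa\le\int_0^{\xi_1}\Big[\Big(1-\frac s{\xi_1}\Big)-\Big(1-\frac s{\xi_0}\Big)_+\Big]\,[K(s)-4]\,ds .
$$

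The weight in square brackets lies between 0 and 1, so the integral is at most $\int_0^{\xi_1}[K-4]_+\,ds$. ∎

## V. Conclusion and Discussion

We have proved that the kurtosis overshoot studied numerically in [9] occurs for the whole class of spectra (2) and survives the zero-dispersion limit. Its cause is a balance of momentum flux. While $K<4$, the mean flux is negative and the humps contract. Deep troughs prevent the accumulated flux from growing linearly with distance. The early deficit must therefore be repaid by a stage with $K>4$. The troughs are essential: an unperturbed plane wave has none, and its kurtosis never changes.

The law (3) also yields the value 4 of [6–8] without a soliton gas hypothesis. In the same order of limits, the weighted distance average in Theorem 1(c) equals $4+O(\xi^{-4/3+\gamma})$ for every $\gamma>0$.

The constant in (5) has a physical meaning. Talanov's dispersionless solution [19] with initial intensity $a^2(1-\tau^2/X^2)_+$ collapses at $\xi=\pi X/(4a)$. At that distance $G(\xi,0)=-a^2X^2/4=-4a^4\xi^2/\pi^2$, which is exactly the bound. This suggests that (5) is optimal. We have not proved optimality for smooth data.

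The result also bears on the role of the Peregrine soliton. A spike described in [10] has height $O(1)$ and extent $O(\epsilon)$ in both variables. By this scaling estimate, one spike per hump contributes only $O(\epsilon^2)$ to the area under the kurtosis curve. The area in Theorem 1(b) does not tend to zero, so at small $\epsilon$ it should be attributed to the whole oscillatory region behind the first spike.

We have not determined the position or the height of the maximum. The constants $\kappa$, $\xi_1$ and $\epsilon_0(T)$ are not evaluated, so no claim is made about a particular value such as $\epsilon=0.2$. The limit $\epsilon\to0$ is taken before $T\to\infty$, and the opposite order is not treated here.
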